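# Simple modules of double affine Hecke algebras as Langlands quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Vasserot's classification of the simple integrable modules over a double affine Hecke algebra. Each such module is the unique simple quotient of a module induced from an affine Hecke algebra, and this reduces the classification to the theorem of Kazhdan and Lusztig.

## Contents

1. Introduction
2. Reminder on loop groups
3. Reminder on Hecke algebras
4. Induced modules
5. Langlands parameters
6. The classification
7. Comparison with the geometric labels

## 1. Introduction

**1.0.** Let $\mathbf H$ be a double affine Hecke algebra whose parameters $\tau,\zeta$ are not roots of unity. Refining a conjecture of [BEG], Vasserot classified its simple integrable modules [V, Theorem 7.6]. When $(\tau,\zeta)$ is regular they are labelled by conjugacy classes of triples $(s,e,\chi)$ attached to the affine Kac–Moody group. The remaining case follows by inverting $\tau$. The statement is modelled on the Kazhdan–Lusztig theorem for affine Hecke algebras [KL]. We show that it can be deduced from that theorem in a few pages.

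The proofs known to us rebuild the geometric theory for the loop group. In [V], Kashiwara's flag manifold is used to map $\mathbf H$ onto a dense subring of a convolution algebra. The decomposition theorem and a non-vanishing argument then give the simple modules. Varagnolo and Vasserot [VV] simplified this by means of a concentration map in the K-theory of ind-schemes. Liu [Li] treats degenerate algebras, with cuspidal local systems, through perverse sheaves on the cyclically graded Lie algebras of [LY]. Algebraic approaches are due to Cherednik for generic parameters [C1], and to Cherednik and Suzuki in type $A$ [C2], [Su].

**1.1.** Our proof needs no geometric realization of $\mathbf H$. Choose a homomorphism $v:\mathbb C^\times\to\mathbb R$ with $v(\tau)>0>v(\zeta)$. It sends every weight of an $\mathbf H$-module to a point of positive level. Such a point is conjugate to a dominant one, and a dominant point $\nu$ of positive level is annihilated by a *proper* set $J$ of simple roots. Thus $J$ defines an ordinary reductive group $G_J$ and an ordinary affine Hecke algebra $\mathbf H_J$.

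*Step 1.* A highest weight argument matches the simple integrable $\mathbf H$-modules with the pairs formed by a dominant point $\nu$ and a simple $\nu$-tempered $\mathbf H_J$-module.

*Step 2.* The Jacobson–Morozov theorem matches the classes of triples with the pairs formed by a dominant point $\nu$ and a class of $\nu$-tempered triples for $G_J$.

*Step 3.* The theorem of [KL] for $G_J$ matches the two kinds of tempered objects.

The Kazhdan–Lusztig theorem is the one deep result that we quote. It concerns reductive groups only, and it is stated in 3.2. No result of [V] enters the proof.

**1.2.** The ingredients have classical sources. Step 1 carries over to affine root systems the proof of the Langlands classification given by Evens [E] and Solleveld [So, Theorem 2.2.4]. We use Langlands' retraction in the order-theoretic form reviewed in [D]. For double affine algebras the closest precedent is [Su], where simple modules of type $A$ are obtained as unique simple quotients of induced modules.

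In Step 2, the use of $v$ and of the element $s_\phi$ comes from [KL]. The resulting parahoric subgroup already appears in [V, 6.3] and, as a spiral, in [LY]. The smoothness argument in 5.2 is that of [DLP]. Step 3 includes a short derivation of the description of tempered modules in [KL, §8].

**1.3.** Sections 2 and 3 fix the notation. Steps 1, 2 and 3 occupy Sections 4, 5 and 6, and the theorem is stated and proved in 6.2. Section 7 is a complement: it checks that our labels agree with those of [V]. We do not reprove the formulas of [V] for the multiplicities in induced modules.

**1.4. General conventions.** Varieties are complex and (co)homology has complex coefficients. A superscript denotes fixed points. The numbers $\tau,\zeta\in\mathbb C^\times$ are not roots of unity.

We call $(\tau,\zeta)$ *regular* if $\zeta^m\ne\tau^k$ for all integers $m,k>0$. Every pair that is regular in the sense of [V, 2.14] satisfies this condition. If $(\tau,\zeta)$ is not regular, then $(\tau^{-1},\zeta)$ is. We assume $(\tau,\zeta)$ regular, except in 3.1 and Theorem 6.2(ii).

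## 2. Reminder on loop groups

The notation is set up in 2.0 and 2.1; see [Ku] and [Ka] for the facts recalled there. Centralizers are described in 2.2, and triples are defined in 2.3.

**2.0.** Let $\underline G$ be a simple, simply connected group with Lie algebra $\underline{\mathfrak g}$, and put $K=\mathbb C((\varepsilon))$. Let $G=G'\rtimes\mathbb C^\times$, where $G'$ is the Kac–Moody central extension of $\underline G(K)$ and $z\in\mathbb C^\times$ acts by $\varepsilon\mapsto z\varepsilon$. Its Lie algebra is $\mathfrak g=(\underline{\mathfrak g}\otimes K)\oplus\mathbb Cc\oplus\mathbb Cd$. Let $H$ be the standard maximal torus and $B=H\ltimes U$ the standard Iwahori subgroup, with Lie algebras $\mathfrak h$ and $\mathfrak b$.

Write $\alpha_i,\alpha_i^\vee,r_i$, with $i\in I$, for the simple roots, coroots and reflections, and $W$ for the affine Weyl group. The character group $X$ of $H$ has a basis $\delta,\omega_i$ $(i\in I)$, with $\delta(\alpha_j^\vee)=0$ and $\omega_i(\alpha_j^\vee)=\delta_{ij}$. In particular the simple coroots are linearly independent. The character $\delta$ is the projection to the rotation factor. It is a combination of all the $\alpha_i$ with positive coefficients.

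For $S\subsetneq I$ let $G_S$ be generated by $H$ and the root subgroups of the $\pm\alpha_i$, $i\in S$. It is a connected reductive group with simply connected derived group. Put $G_I=G$. For any $S\subseteq I$ let $\mathfrak g_S$ and $W_S$ be the Lie algebra and the Weyl group of $G_S$, and set $\mathcal B_S=G_SB/B$. We drop the subscript when $S=I$. For $J\subseteq S$ set
$$W_S^J=\{w\in W_S\ ;\ w\alpha_j>0\text{ for all }j\in J\}.$$
These are the shortest representatives of $W_S/W_J$.

By the Bruhat decomposition, every element of $G_S$ is uniquely of the form $u\dot wb$ with $w\in W_S$, $u\in U_w$ and $b\in B\cap G_S$. Here $\dot w$ is the usual lift of $w$, and $U_w$ is the product of the root subgroups of the $\alpha>0$ with $w^{-1}\alpha<0$.

**2.1.** In the $\mathbb Q$-vector space $\mathbb C^\times\otimes\mathbb Q$ the vectors $\tau,\zeta$ are nonzero, and $\zeta$ is not a positive multiple of $\tau$. So we can fix a homomorphism $v:\mathbb C^\times\to\mathbb R$ with
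$$v(\tau)>0>v(\zeta).$$
Set
$$H_\tau=\{y\in H\ ;\ \delta(y)=\tau\},\qquad E=\{x\in\operatorname{Hom}(X,\mathbb R)\ ;\ \delta(x)=v(\tau)\}.$$
The formula $\lambda(v(y))=v(\lambda(y))$, $\lambda\in X$, defines a $W$-equivariant map $v:H_\tau\to E$.

A point $\nu\in E$ is *$S$-dominant* if $\alpha_i(\nu)\ge0$ for all $i\in S$. In that case put
$$S_\nu=\{i\in S\ ;\ \alpha_i(\nu)=0\}.$$
Since $\delta(\nu)>0$, we have $S_\nu\ne I$. Each $W_S$-orbit in $E$ contains exactly one $S$-dominant point $\nu$, and its stabilizer in $W_S$ is $W_{S_\nu}$; see [Ka, 3.12, 5.8].

**2.2. Lemma.** *Let $S\subseteq I$ and $y,y'\in H_\tau$.*

*(i) Suppose that $y'=gyg^{-1}$ with $g\in G_S$. Then $y'\in W_Sy$. If $v(y)$ and $v(y')$ are $S$-dominant, they are the same point $\nu$, and $g\in G_{S_\nu}$.*

*(ii) The group $G_S^y$ is connected and reductive, with maximal torus $H$ and Lie algebra $\mathfrak g_S^y$.*

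*(iii) The set $\mathcal B_S^y$ is the union of the orbits $G_S^y\dot wB/B$, $w\in W_S$. Each is open, closed, and isomorphic to the flag variety of $G_S^y$.*

*Proof:* Write $g=u\dot wb$ and compare the Bruhat decompositions of $y'g$ and $gy$. We find that $u$ commutes with $y'$ and that $w^{-1}(y')b=by$. Reducing modulo $U$ gives $y'=w(y)$, so $b$ commutes with $y$.

In the dominant case it follows that $v(y)=v(y')=\nu$ and $w\in W_J$, where $J=S_\nu$. A root of $\mathfrak g_S$ which is trivial on $y$ or on $y'$ vanishes on $\nu$, so it is a root of $\mathfrak g_J$. The exponential map of $U$ is an $H$-equivariant bijection. Hence $u,b\in G_J$, which proves (i).

For (ii) we may assume $v(y)$ is $S$-dominant. Then $G_S^y=G_J^y$, and Steinberg's connectedness theorem applies [St, Theorem 8.1].

Finally, $u\dot wB$ is fixed by $y$ if and only if $u\in G_S^y$, and the stabilizer of $\dot wB$ in $G_S^y$ is a Borel subgroup. So the orbits in (iii) are projective, and each Schubert cell meets only one of them. ∎

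**2.3.** Let $s\in H_\tau$. The eigenspaces of $\operatorname{Ad}_s$ in $\mathfrak g$ are finite dimensional, because $\tau$ is not a root of unity. The eigenspace for $\zeta$ lies in $\underline{\mathfrak g}\otimes K$.

An *$S$-pair* $(s,e)$ consists of $s\in H_\tau$ and $e\in\mathfrak g_S$ such that $\operatorname{Ad}_se=\zeta e$ and $\operatorname{ad}e$ is nilpotent. Let $G_S(s,e)$ be the centralizer of $e$ in $G_S^s$, and $\Pi_S(s,e)$ its group of components. Set
$$\mathcal B^s_{S,e}=\{gB\in\mathcal B_S^s\ ;\ e\in\operatorname{Ad}_g\mathfrak b\}.$$
This is a disjoint union of projective varieties. Let $\Pi_S(s,e)^\vee$ be the set of irreducible representations of $\Pi_S(s,e)$ occurring in $\mathrm H_*(\mathcal B^s_{S,e})$. An *$S$-triple* is an $S$-pair together with some $\chi\in\Pi_S(s,e)^\vee$. Let $\mathcal T_S$ be the set of $S$-triples up to conjugation by $G_S$.

For $p=gB\in\mathcal B^s$, let $s_p$ be the image of $g^{-1}sg$ in $B/U=H$. On the orbit $G^s\dot wB/B$ it has the constant value $w^{-1}(s)$.

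In [V], the element $s\in G'\times\{\tau\}$ is *semisimple*, meaning conjugate into $H$. The element $e\in\underline{\mathfrak g}\otimes K$ is a *nil-element*, meaning that $(\operatorname{ad}e)^n\to0$ in the $\varepsilon$-adic topology. By the next lemma, these conventions give the same set $\mathcal T_I$ of classes.

**Lemma.** *A nil-element $e$ with $\operatorname{Ad}_se=\zeta e$ is nilpotent.*

*Proof:* Let $a_m(\varepsilon)\in K$ be the $m$-th elementary symmetric function of the eigenvalues of $\operatorname{ad}e$ on $\underline{\mathfrak g}\otimes K$, with $m>0$. These eigenvalues have positive valuation, so $a_m\in\varepsilon\mathbb C[[\varepsilon]]$. Also $a_m(\tau\varepsilon)=\zeta^ma_m(\varepsilon)$. Regularity forces $a_m=0$. ∎

## 3. Reminder on Hecke algebras

**3.1.** Let $\mathbf R=\mathbb C[H_\tau]$. It is spanned by the characters $x_\lambda$, $\lambda\in X$, with $x_\delta=\tau$. The double affine Hecke algebra $\mathbf H=\mathbf H_{\tau,\zeta}$ is generated by $\mathbf R$ and elements $t_i$, $i\in I$. The relations are the braid relations of $W$ and
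$$(t_i-\zeta)(t_i+1)=0,\qquad t_ix_\lambda-x_{r_i\lambda}t_i=(\zeta-1)\,\frac{x_\lambda-x_{r_i\lambda}}{1-x_{-\alpha_i}}.\tag{3.1.1}$$
By the Poincaré–Birkhoff–Witt theorem, the elements $t_w$, $w\in W$, form a basis of $\mathbf H$ as a right $\mathbf R$-module. As usual, their independence is read off from the Demazure–Lusztig operators on $\mathbf R$, because $W$ acts faithfully on $H_\tau$; compare [C1].

For $S\subseteq I$ we have the subalgebra $\mathbf H_S=\bigoplus_{w\in W_S}t_w\mathbf R$. An $\mathbf H_S$-module is *integrable* if $\mathbf R$ acts locally finitely. It is then the direct sum of its generalized eigenspaces for $\mathbf R$, which we call weight spaces. The points of $H_\tau$ which occur are its *weights*. Let $\mathcal M_S$ be the set of isomorphism classes of simple integrable $\mathbf H_S$-modules.

**Lemma.** *Let $J\subseteq S$, and let $\mathbf V$ be a finite dimensional $\mathbf H_J$-module. As an $\mathbf R$-module, $\mathbf H_S\otimes_{\mathbf H_J}\mathbf V$ has an exhaustive increasing filtration starting with $1\otimes\mathbf V$, whose graded module is the sum of the twists of $\mathbf V$ by the $w\in W_S^J$. The twist by $w$ has the weights $w(y)$, with $y$ a weight of $\mathbf V$.*

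*Proof:* The module is $\bigoplus_{w\in W_S^J}t_w\otimes\mathbf V$. Filter it by the length of $w$. By (3.1.1) and induction, $x_\lambda t_w-t_wx_{w^{-1}\lambda}$ lies in $\sum_{\ell(w')<\ell(w)}t_{w'}\mathbf R$. ∎

A module in $\mathcal M_S$ is generated by an $\mathbf R$-eigenvector, so it is a quotient of some $\mathbf H_S\otimes_{\mathbf R}\mathbb C_y$. Therefore its weights lie in a single $W_S$-orbit. If $S\neq I$, it is finite dimensional, and each orbit supports only finitely many simple modules.

**3.2.** Let $J\subsetneq I$. Then $\mathbf H_J$ is the affine Hecke algebra of $G_J$ with parameter $\zeta$, modulo the central element $x_\delta-\tau$. The derived group of $G_J$ is simply connected and $\zeta$ is not a root of unity, so [KL, Theorem 7.12] applies.

**Theorem (Kazhdan–Lusztig).** *For each $J$-pair $(s,e)$, the algebra $\mathbf H_J$ acts on $\mathrm H_*(\mathcal B^s_{J,e})$, commuting with $\Pi_J(s,e)$. The homology of the connected component of a point $p$ has the weight $s_p$. For each $J$-triple, the module*
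$$\mathbf N_J(s,e,\chi)=\operatorname{Hom}_{\Pi_J(s,e)}\bigl(\chi,\mathrm H_*(\mathcal B^s_{J,e})\bigr)$$
*has a unique simple quotient $\mathbf L_J(s,e,\chi)$. The map $\mathbf L_J:\mathcal T_J\to\mathcal M_J$ is a bijection.*

The assertion about weights holds because $x_\lambda$ acts by tensor product with a line bundle; see [CG, 8.2]. The opposite sign convention for line bundles gives the weights $s_p^{-1}$. One passes between the two conventions by the Iwahori–Matsumoto involution $t_j\mapsto-\zeta t_j^{-1}$, $x_\lambda\mapsto x_{-\lambda}$ of the affine Hecke algebra.

## 4. Induced modules

In 4.1 and 4.2 we extend Langlands' retraction to the space $E$. The Langlands classification is proved in 4.3. Throughout Sections 4 and 5 we fix $S\subseteq I$, and dominant means $S$-dominant. The main case is $S=I$; the others serve for a counting argument in 6.2.

**4.1.** For $J\subseteq I$ put
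$$\mathfrak a_J=\sum_{j\in J}\mathbb R\alpha_j^\vee,\qquad C_J=\sum_{j\in J}\mathbb R_{\ge0}\alpha_j^\vee.$$
Write $x\le x'$ if $x'-x\in C_S$. The linear form $\rho=\sum_{i\in I}\omega_i$ is strictly increasing for this order.

**Lemma.** *Let $\nu$ be dominant and $J=S_\nu$. There is $\kappa>0$ such that, for all $w\in W_S^J\setminus\{1\}$,*
$$\nu-w\nu\in C_S\setminus C_J,\qquad\rho(\nu-w\nu)\ge\kappa\,\ell(w).$$

*Proof:* Take a reduced expression $w=r_{i_n}\cdots r_{i_1}$ and put $\beta_k=r_{i_1}\cdots r_{i_{k-1}}\alpha_{i_k}$. Then
$$\nu-w\nu=\sum_{k=1}^n\beta_k(\nu)\,\alpha_{i_k}^\vee.$$
The $\beta_k$ are the positive roots made negative by $w$, so none is a root of $\mathfrak g_J$. Hence $i_1\notin J$, and $\beta_k(\nu)\ge\min_{i\in S\setminus J}\alpha_i(\nu)>0$. ∎

**4.2. Lemma.** *(i) For each $x\in E$ there is a least dominant point $x^+\ge x$.*

*(ii) Let $\nu$ be dominant and $J=S_\nu$. If $x\in\nu+\mathfrak a_J$, then $x^+\ge\nu$. For any $x\in E$, we have $x^+=\nu$ if and only if $x\in\nu-C_J$.*

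*(iii) On a nonempty subset of a $W_S$-orbit, the function $x\mapsto\rho(x^+)$ attains a maximum.*

*Proof:* Consider the dominant points of the form $x+\sum_{i\in S}d_i\alpha_i^\vee$ with all $d_i\ge0$. By Lemma 4.1, the dominant conjugate of $x$ is one of them. Since $\alpha_i(\alpha_j^\vee)\le0$ for $i\ne j$, taking the infimum of each coordinate $d_i$ again gives a dominant point. This proves (i).

Suppose that $x^+=\nu$. If $d_i>0$ and $\alpha_i(\nu)>0$, we could decrease $d_i$ slightly and remain dominant. So $x\in\nu-C_J$.

Now let $x\in\nu+\mathfrak a_J$, and write $x^+=\nu+a+b$ with $a\in\mathfrak a_J$ and $b\in C_{S\setminus J}$. For $j\in J$ we have
$$\alpha_j(a)=\alpha_j(x^+)-\alpha_j(b)\ge0.$$
The inverse of a Cartan matrix of finite type has nonnegative entries. Hence $a\in C_J$ and $x^+\ge\nu$. If moreover $x\le\nu$, then $x^+=\nu$ by (i). This proves (ii).

Fix an orbit $\Omega$ and a real number $m$. By Lemma 4.1, only finitely many points of $\Omega$ satisfy $\rho\ge m$. By (ii), $x^+$ is the barycentre of $W_Jx$, where $J=S_{x^+}$. So if $x\in\Omega$ and $\rho(x^+)\ge m$, then $W_Jx$ contains one of those points. There are finitely many groups $W_J$ with $J\ne I$, and they are finite. Thus only finitely many $x\in\Omega$ satisfy $\rho(x^+)\ge m$, which gives (iii). ∎

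**4.3.** Let $J\subsetneq I$, and let $\nu\in E$ satisfy $\alpha_j(\nu)=0$ for all $j\in J$. A module in $\mathcal M_J$ is *$\nu$-tempered* if $v(y)\in\nu-C_J$ for all its weights $y$. Let $\mathcal M_J(\nu)$ be the set of these modules.

**Proposition.** *Let $\nu$ be dominant, $J=S_\nu$ and $\mathbf V\in\mathcal M_J(\nu)$. Then $\mathbf H_S\otimes_{\mathbf H_J}\mathbf V$ has a unique simple quotient. Taking this quotient gives a bijection*
$$\bigsqcup_{\nu\ \mathrm{dominant}}\mathcal M_{S_\nu}(\nu)\longrightarrow\mathcal M_S.$$

*Proof:* Let $y$ be a weight of $\mathbf V$, and write $v(y)=\nu-a$ with $a\in C_J$. Then $v(y)^+=\nu$. If $w\in W_S^J\setminus\{1\}$, then $wa\in C_S$, so Lemma 4.1 gives
$$\nu-v(w(y))=(\nu-w\nu)+wa\in C_S\setminus C_J.$$
Hence $v(w(y))^+<\nu$ by Lemma 4.2. Using Lemma 3.1 we obtain the following.

> (4.3.1) Every weight $y$ of $\mathbf H_S\otimes_{\mathbf H_J}\mathbf V$ satisfies $v(y)^+\le\nu$. The weight spaces for which equality holds add up to $1\otimes\mathbf V$.

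A proper submodule meets $1\otimes\mathbf V$ trivially, because $\mathbf V$ is simple and generates. So it lies in the sum of the other weight spaces. The sum of all proper submodules is therefore proper, and there is a unique simple quotient. This quotient also satisfies (4.3.1), which recovers first $\nu$ and then $\mathbf V$ from it. Thus the map is injective.

Let $\mathbf M\in\mathcal M_S$. By Lemma 4.2(iii), it has a weight $y$ for which $\nu=v(y)^+$ is maximal. Put $J=S_\nu$. An eigenvector of weight $y$ generates a finite dimensional $\mathbf H_J$-module with weights in $W_Jy$. Let $\mathbf V$ be a simple submodule of it.

Each weight $y'$ of $\mathbf V$ satisfies $v(y')\in\nu+\mathfrak a_J$. So $v(y')^+\ge\nu$ by Lemma 4.2(ii), and equality holds by maximality. Hence $\mathbf V\in\mathcal M_J(\nu)$. The natural map $\mathbf H_S\otimes_{\mathbf H_J}\mathbf V\to\mathbf M$ is nonzero, so it is onto. ∎

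## 5. Langlands parameters

This section decomposes $\mathcal T_S$ in the same way as $\mathcal M_S$. Centralizers are treated in 5.1 and homology in 5.2. The decomposition is given in 5.3.

**5.1.** Let $(s,e)$ be an $S$-pair. An $\mathfrak{sl}_2$-triple $\phi=(e,h,f)$ in $\mathfrak g_S$ is *adapted* if $\operatorname{Ad}_sh=h$ and $\operatorname{Ad}_sf=\zeta^{-1}f$. For $e=0$ we take $\phi=0$. Let $Z$ be the centralizer of $s$ and $\phi$ in $G_S$. The following is the graded form of the theorems of Jacobson–Morozov and Kostant.

**Lemma.** *Adapted triples exist, and any two are conjugate under $G_S(s,e)$. The inclusion $Z\subseteq G_S(s,e)$ induces an isomorphism $\pi_0(Z)\simeq\Pi_S(s,e)$.*

*Proof:* Let $\mathfrak k$ be $[\mathfrak g_S,\mathfrak g_S]$ if $S\neq I$, and $\underline{\mathfrak g}\otimes K$ if $S=I$. It is a semisimple Lie algebra over a field of characteristic zero, so it contains a triple $(e,h',f')$ [Bo, VIII, §11]. Every element of $\mathfrak k$ is a convergent sum of eigenvectors of $\operatorname{Ad}_s$. Let $h$ be the component of $h'$ of eigenvalue $1$. Taking components in the relations gives $[h,e]=2e$ and $h\in[e,\mathfrak k]$.

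By Morozov's lemma (*loc. cit.*) there is a unique $f$ completing $e,h$ to a triple. The element $\zeta\operatorname{Ad}_sf$ also completes them, so it equals $f$. If $S=I$, replace $h$ by the bracket $[e,f]$ computed in $\mathfrak g$. This changes $h$ by a multiple of $c$. The other two relations acquire no central term, since $\zeta\ne1$. So an adapted triple exists.

For any adapted triple, $\operatorname{ad}e$ and $\operatorname{ad}f$ are nilpotent, and $\operatorname{ad}h$ preserves the eigenspaces of $\operatorname{Ad}_s$. So each eigenspace generates a finite dimensional $\mathfrak{sl}_2$-module, and the usual theory of $\mathfrak{sl}_2$ applies.

Let $\mathfrak n$ be the sum of the eigenspaces of $\operatorname{ad}h$ with positive eigenvalue in $\mathfrak g_S^s\cap\ker(\operatorname{ad}e)$. The unipotent group $N=\exp\mathfrak n\subseteq G_S(s,e)$ acts on $h+\mathfrak n$. The orbit of $h$ is closed, and it is open because $[\mathfrak n,h]=\mathfrak n$. Hence the action is simply transitive.

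If $(e,h_1,f_1)$ is another adapted triple, then $h_1-h=[e,f_1-f]$ lies in both the kernel and the image of $\operatorname{ad}e$. So it lies in $\mathfrak n$. Moreover $f_1$ is determined by $e$ and $h_1$. Thus $N$ acts simply transitively on the adapted triples, and $G_S(s,e)\simeq N\times Z$ as a variety. ∎

Fix $\eta\in\mathbb C$ with $\exp(2\eta)=\zeta$, and put
$$s_\phi=s\exp(-\eta h)\in G_S^s.$$
This element fixes $e,h,f$ and commutes with $Z$.

**5.2.** Keep this notation. Assume that $h\in\mathfrak h$ and that $\phi\subset\mathfrak g_J$ for some $J\ne I$. Then $\phi$ integrates to a homomorphism $\mathrm{SL}_2\to G_J$, so $h$ defines a cocharacter $z\mapsto z^h$ of $H$. Through it the group $D=\mathbb C^\times$ acts on $\mathcal B^s_{S,e}$, commuting with $Z$.

**Lemma.** *Let $F$ be a $G_S^s$-orbit in $\mathcal B_S^s$, and put $Y=F\cap\mathcal B^s_{S,e}$. Then $\mathrm H_*(Y)$ and $\mathrm H_*(Y^D)$ are isomorphic as ungraded representations of $\pi_0(Z)$.*

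*Proof:* All the representations below are defined over $\mathbb Q$, hence are self-dual. So we may pass freely between homology and cohomology. Fix an irreducible representation of $\pi_0(Z)$ and write $m(\cdot)$ for its multiplicity.

For large $n$, the localization theorem gives
$$\mathrm H^n_D(Y)\oplus\mathrm H^{n+1}_D(Y)\simeq\mathrm H^*(Y^D).$$
The spectral sequence $\mathrm H^*_D(\mathrm{pt})\otimes\mathrm H^*(Y)\Rightarrow\mathrm H^*_D(Y)$ then shows that $m(\mathrm H^*(Y^D))\le m(\mathrm H^*(Y))$.

For the other inequality, let $P\subseteq G_S^s$ be the parabolic subgroup whose Lie algebra is the sum of the eigenspaces of $\operatorname{ad}h$ with eigenvalue $\ge0$. It contains $Z$. Inside the $\zeta$-eigenspace of $\operatorname{Ad}_s$ in $\mathfrak g_S$, let $\mathfrak v$ be the sum of the eigenspaces of $\operatorname{ad}h$ with eigenvalue $\ge2$. The theory of $\mathfrak{sl}_2$ gives $[\operatorname{Lie}P,e]=\mathfrak v$. So the $P$-orbit of $e$ is open in $\mathfrak v$.

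Let $O$ be one of the finitely many $P$-orbits in $F$. The variety
$$\{(x,gB)\in\mathfrak v\times O\ ;\ x\in\operatorname{Ad}_g\mathfrak b\}$$
is a vector bundle over $O$, hence is smooth. Its projection to $\mathfrak v$ is $P$-equivariant. By generic smoothness, the fibre $Y\cap O$ over $e$ is smooth.

The orbit $O$ contains an $H$-fixed point, and conjugation by $z^h$ on $P$ extends to $z=0$. So the action of $D$ extends to a morphism $\mathbb C\times O\to O$. It retracts $O$ onto $O^D$, which is a closed orbit of the Levi factor of $P$. It therefore retracts the closed $D$-stable subset $Y\cap O$ by deformation onto $Y^D\cap O$. The long exact sequences of the stratification and Poincaré duality now give
$$m(\mathrm H^*(Y))\le\sum_Om(\mathrm H_c^*(Y\cap O))=\sum_Om(\mathrm H_*(Y\cap O))=m(\mathrm H_*(Y^D)).\qquad∎$$

**5.3.** Let $J\subsetneq I$, and let $\nu\in E$ satisfy $\alpha_j(\nu)=0$ for all $j\in J$. A $J$-pair is *$\nu$-tempered* if it has an adapted triple $\phi\subset\mathfrak g_J$ with $h\in\mathfrak h$ and $v(s_\phi)=\nu$. Let $\mathcal T_J(\nu)\subseteq\mathcal T_J$ be the set of classes of $J$-triples whose pair is $\nu$-tempered.

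**Proposition.** *(i) Let $\nu$ be dominant, $J=S_\nu$, and let $(s,e)$ be a $\nu$-tempered $J$-pair. The natural map $\Pi_J(s,e)\to\Pi_S(s,e)$ is an isomorphism, and it identifies $\Pi_J(s,e)^\vee$ with $\Pi_S(s,e)^\vee$.*

*(ii) The resulting map*
$$\bigsqcup_{\nu\ \mathrm{dominant}}\mathcal T_{S_\nu}(\nu)\longrightarrow\mathcal T_S$$
*is a bijection.*

*Proof of (i):* Lemma 2.2(i) gives $G_S^{s_\phi}\subseteq G_J$. So the group $Z$ is the same for $G_S$ and for $G_J$. By Lemma 5.1, both component groups equal $\pi_0(Z)$.

Let $w\in W_S^J$. A root $\alpha$ of $\mathfrak g_J$ is positive if and only if $w\alpha$ is. Hence
$$\iota_w:\mathcal B_J\to\mathcal B_S,\qquad gB\mapsto g\dot w^{-1}B\quad(g\in G_J),$$
is a $G_J$-equivariant closed embedding, and $\iota_w^{-1}(\mathcal B^s_{S,e})=\mathcal B^s_{J,e}$. Its image lies in the Schubert cells indexed by $W_Jw^{-1}$, so these images form a topological disjoint union.

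A point fixed by $s$ and $D$ is fixed by $s_\phi$. By Lemma 2.2(iii) it lies in one of these images. Therefore
$$(\mathcal B^s_{S,e})^D=\bigsqcup_{w\in W_S^J}\iota_w\bigl((\mathcal B^s_{J,e})^D\bigr),\tag{5.3.1}$$
compatibly with the action of $Z$. Lemma 5.2, applied to $S$ and to $J$, shows that $\mathrm H_*(\mathcal B^s_{S,e})$ and $\mathrm H_*(\mathcal B^s_{J,e})$ have the same irreducible constituents. ∎

*Proof of (ii):* Take an $S$-triple $(s,e,\chi)$ and an adapted $\phi$. The element $h$ is semisimple in $\mathfrak g_S^s$. After conjugating by $G_S^s$ we may assume that $h\in\mathfrak h$. Since $h=[e,f]$, we have $\delta(h)=0$, so $s_\phi\in H_\tau$. After conjugating by some $\dot w$ with $w\in W_S$, we may also assume that $\nu=v(s_\phi)$ is dominant. Then $\phi\subset\mathfrak g_S^{s_\phi}\subseteq\mathfrak g_{S_\nu}$. By (i), the map is onto.

Now take tempered triples $(s,e,\chi)$ and $(s',e',\chi')$, with data $\phi,\nu$ and $\phi',\nu'$. Suppose that $g\in G_S$ conjugates the first to the second. By Lemma 5.1, after multiplying $g$ by an element of $G_S(s,e)$, we may assume that it takes $\phi$ to $\phi'$. It then takes $s_\phi$ to $s'_{\phi'}$. Lemma 2.2(i) gives $\nu=\nu'$ and $g\in G_{S_\nu}$. So the map is injective. ∎

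## 6. The classification

In 6.1 we check that tempered triples give tempered modules. The main theorem follows in 6.2.

**6.1. Lemma.** *Let $J\subsetneq I$, and let $\nu\in E$ satisfy $\alpha_j(\nu)=0$ for all $j\in J$. Then $\mathbf L_J$ maps $\mathcal T_J(\nu)$ into $\mathcal M_J(\nu)$.*

*Proof:* Let $(s,e)$ be $\nu$-tempered. By Theorem 3.2, any weight of $\mathbf L_J(s,e,\chi)$ is $s_p$ for some $p\in\mathcal B^s_{J,e}$. Replacing $p$ by $\lim_{z\to0}z^hp$ does not change $s_p$, so we may assume that $D$ fixes $p$.

Let $\lambda\in X$ satisfy $\lambda(\alpha_j^\vee)\ge0$ for all $j\in J$. In the simple $G_J$-module of highest weight $\lambda$, the Borel subgroup of $G_J$ fixing $p$ stabilizes a line. On this line $s$ acts by $\lambda(s_p)$ and $e$ acts by zero. Hence $h$ acts on it by an integer $n\ge0$.

The element $s_\phi$ acts on the line by $\mu(s_\phi)$, for some weight $\mu$ of the module. We have $v(\mu(s_\phi))=\mu(\nu)=\lambda(\nu)$. Since $s=s_\phi\exp(\eta h)$,
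$$\lambda(v(s_p))=\lambda(\nu)+\tfrac n2\,v(\zeta)\le\lambda(\nu).$$
This holds for all such $\lambda$, so $\nu-v(s_p)\in C_J$. ∎

**6.2.** We can now prove [V, Theorem 7.6].

**Theorem.** *Let $\tau,\zeta\in\mathbb C^\times$ be of infinite order.*

*(i) Suppose that $(\tau,\zeta)$ is regular. Consider the triples $(s,e,\chi)$ in which $s\in G'\times\{\tau\}$ is semisimple, $e$ is a nil-element with $\operatorname{Ad}_se=\zeta e$, and $\chi\in\Pi(s,e)^\vee$. Their $G$-conjugacy classes are in bijection with the isomorphism classes of simple integrable $\mathbf H_{\tau,\zeta}$-modules.*

*Explicitly, each class contains a $\nu$-tempered $J$-triple $(s,e,\chi)$ with $J=I_\nu$, for a unique $I$-dominant $\nu$. The corresponding module $\mathbf L(s,e,\chi)$ is the unique simple quotient of*
$$\mathbf H\otimes_{\mathbf H_J}\mathbf L_J(s,e,\chi).$$
*Its weights lie in $Ws$.*

*(ii) For any $(\tau,\zeta)$, the simple integrable modules of $\mathbf H_{\tau,\zeta}$ and of $\mathbf H_{\tau^{-1},\zeta}$ are in bijection. In particular, if $(\tau,\zeta)$ is not regular, they are classified by (i) for $(\tau^{-1},\zeta)$.*

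*Proof of (i):* By 2.3, the set of classes in question is $\mathcal T_I$. Theorem 3.2 and Lemma 6.1 give injections
$$\mathbf L_J:\mathcal T_J(\nu)\longrightarrow\mathcal M_J(\nu),\qquad J\subsetneq I.\tag{6.2.1}$$
For each $S\subseteq I$, Propositions 5.3 and 4.3 assemble them into an injection
$$\Lambda_S:\ \mathcal T_S\simeq\bigsqcup_\nu\mathcal T_{S_\nu}(\nu)\longrightarrow\bigsqcup_\nu\mathcal M_{S_\nu}(\nu)\simeq\mathcal M_S,$$
where $\nu$ runs over the $S$-dominant points. For each $W_S$-orbit $\Omega\subset H_\tau$, the map $\Lambda_S$ takes the classes with $s\in\Omega$ to the modules with weights in $\Omega$.

Suppose that $S\ne I$. These two sets are then finite and of the same cardinality, by 3.1 and Theorem 3.2. So $\Lambda_S$ is bijective, and hence is bijective on each summand. The summands with $S_\nu=S$ are the maps (6.2.1) for $J=S$.

Thus all the maps (6.2.1) are bijective. Every summand of $\Lambda_I$ is one of them, so $\Lambda_I$ is bijective. ∎

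*Proof of (ii):* The assignment
$$t_i\mapsto-\zeta t_i^{-1}=\zeta-1-t_i,\qquad x_\lambda\mapsto x_{-\lambda}$$
preserves the braid and quadratic relations. It preserves the second relation in (3.1.1) because $1-(1-x_{-\alpha_i})^{-1}=(1-x_{\alpha_i})^{-1}$. So it is an isomorphism $\mathbf H_{\tau,\zeta}\simeq\mathbf H_{\tau^{-1},\zeta}$. It matches the subalgebras $\mathbf R$, and therefore the integrable modules. ∎

**Example.** Let $\underline G=\mathrm{SL}_2$, $\tau=\zeta^{-2}$ and $\alpha_0(s)=\alpha_1(s)=\zeta^{-1}$. Then $G^s=H$. The $\zeta$-eigenspace of $\operatorname{Ad}_s$ is the plane spanned by the Chevalley generators $f_0,f_1$, and its nilpotent elements form the two axes. This gives three classes of triples, all with $\chi$ trivial. For $e=0$ we have $J=\emptyset$, and we get the one-dimensional module with $t_0=t_1=-1$. For $e=f_i$ we have $J=\{i\}$, and we induce the one-dimensional $\mathbf H_J$-module of weight $r_i(s)$ with $t_i=\zeta$.

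## 7. Comparison with the geometric labels

The proof of the theorem is complete, and it does not depend on this section. Here we check that the bijection of 6.2 is the one constructed in [V].

**7.1.** Points of $H_\tau$ have finite stabilizers in $W$. By Lemma 3.1, modules in $\mathcal M_S$ therefore have finite dimensional weight spaces. The *character* of a module records the dimensions of these spaces. The proof of the next lemma follows Evens–Mirković and Barbasch–Ciubotaru; see [M, §3] for an account.

**Lemma.** *The characters of the modules in $\mathcal M_S$ are linearly independent.*

*Proof:* Use induction on $S$. Take a relation with nonzero coefficients among modules whose weights lie in a single orbit. Among the points attached to these modules by Proposition 4.3, let $\nu$ be maximal. By (4.3.1), keeping only the weights with $v(y)^+=\nu$ gives a nontrivial relation in $\mathcal M_{S_\nu}$. So $S_\nu=S$, and in particular $S\ne I$. By Lemma 4.2(ii) and maximality, all the modules in the relation are $\nu$-tempered.

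Let $w_S$ be the longest element of $W_S$, and write $w_S\alpha_i=-\alpha_{i^*}$. Twist the relation by the automorphism $t_i\mapsto-\zeta t_{i^*}^{-1}$, $x_\lambda\mapsto x_{w_S\lambda}$ of $\mathbf H_S$. The same argument shows that the twisted modules are $\nu$-tempered too. Hence $v(y)=\nu$ for every weight $y$, and no root of $\mathfrak g_S$ takes the value $\zeta$ on $y$. So the orbit carries only the class of $(y,0,1)$. By Theorem 3.2 it carries only one simple module, a contradiction. ∎

**7.2. Proposition.** *For the regular pairs of [V], the module $\mathbf L(s,e,\chi)$ is the simple module labelled by $(s,e,\chi)$ in [V].*

*Proof:* Since we are comparing with that construction, we use two of its properties. First, the standard module $\mathbf N=\operatorname{Hom}_{\Pi(s,e)}(\chi,\mathrm H_*(\mathcal B^s_e))$ has the weight $s_p$ on the component of $p$ [V, 4.8, 6.2]. Second, for fixed $s$ there are finitely many labels, and each composition factor of $\mathbf N$ has either the label $(s,e,\chi)$ or a label $(s,e',\chi')$ with $\dim G^se'>\dim G^se$ [V, 6.2, 6.3].

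Choose a tempered representative of the triple, and put $\mathbf M=\mathbf H\otimes_{\mathbf H_J}\mathbf N_J(s,e,\chi)$. In (5.3.1) we have $s_{\iota_w(p)}=w(s_p)$. So Lemmas 3.1 and 5.2 show that $\mathbf M$ and $\mathbf N$ have the same character. Both have finite length, since their weight spaces are finite dimensional and only finitely many simple modules can occur. By Lemma 7.1, the quotient $\mathbf L(s,e,\chi)$ of $\mathbf M$ is a composition factor of $\mathbf N$.

For fixed $s$, the two labellings thus differ by a permutation of a finite set which either fixes a label or raises the dimension of its orbit. Such a permutation is the identity. ∎

## References

[BEG] V. Baranovsky, S. Evens, V. Ginzburg, *Representations of quantum tori and double-affine Hecke algebras*, arXiv:math/0005024.

[Bo] N. Bourbaki, *Groupes et algèbres de Lie*, Chapitres VII–VIII, Hermann, 1975.

[C1] I. Cherednik, *Intertwining operators of double affine Hecke algebras*, Selecta Math. 3 (1997); arXiv:q-alg/9605014.

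[C2] I. Cherednik, *Double affine Hecke algebras and difference Fourier transforms*, Invent. Math. 152 (2003); arXiv:math/0110024.

[CG] N. Chriss, V. Ginzburg, *Representation theory and complex geometry*, Birkhäuser, 1997.

[D] V. Drinfeld, *On the Langlands retraction*, arXiv:1301.1940.

[DLP] C. De Concini, G. Lusztig, C. Procesi, *Homology of the zero-set of a nilpotent vector field on a flag manifold*, J. Amer. Math. Soc. 1 (1988), 15–34.

[E] S. Evens, *The Langlands classification for graded Hecke algebras*, Proc. Amer. Math. Soc. 124 (1996), 1285–1290.

[Ka] V. Kac, *Infinite dimensional Lie algebras*, third edition, Cambridge University Press, 1990.

[KL] D. Kazhdan, G. Lusztig, *Proof of the Deligne–Langlands conjecture for Hecke algebras*, Invent. Math. 87 (1987), 153–215.

[Ku] S. Kumar, *Kac–Moody groups, their flag varieties and representation theory*, Birkhäuser, 2002.

[Li] W. Liu, *Generalised Springer correspondence for $\mathbb Z/m$-graded Lie algebras*, arXiv:1806.10791.

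[LY] G. Lusztig, Z. Yun, *$\mathbb Z/m$-graded Lie algebras and perverse sheaves, I*, Represent. Theory 21 (2017), 277–321.

[M] M. J. Mackie, *Weights and characters for affine Hecke algebras*, arXiv:2607.10010.

[So] M. Solleveld, *On the classification of irreducible representations of affine Hecke algebras with unequal parameters*, Represent. Theory 16 (2012); arXiv:1008.0177.

[St] R. Steinberg, *Endomorphisms of linear algebraic groups*, Mem. Amer. Math. Soc. 80 (1968).

[Su] T. Suzuki, *Classification of simple modules over degenerate double affine Hecke algebras of type $A$*, arXiv:math/0304474.

[V] E. Vasserot, *Induced and simple modules of double affine Hecke algebras*, Duke Math. J. 126 (2005), 251–323; arXiv:math/0207127.

[VV] M. Varagnolo, E. Vasserot, *Double affine Hecke algebras and affine flag manifolds, I*, arXiv:0911.5328.
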